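\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\err}{err}

\begin{document}
\title{Tight Bounds on the Number of Minimum Vertex Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine asymptotically the largest number $f(n,k)$ of minimum vertex cuts in a graph with $n$ vertices and vertex-connectivity $k$. In 1988, Kanevsky showed that $f(n,k)$ lies between $\Omega(2^kn^2/k^2)$ and $O(2^kn^2/k)$. We close this gap and find the leading constant for every $k\geq 2$. Up to an additive error of $O(2^kn/k)$, the number $f(n,k)$ equals $2^{k-1}n^2/k^2$ if $k$ is even and $2^{k-2}n^2/(k-1)^2$ if $k$ is odd.

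We also show that every graph with vertex-connectivity $k\geq1$ and minimum degree $\delta$ has $O(2^k(n/\delta)^2)$ minimum vertex cuts, which is tight for all $\delta\geq k\geq 2$. All hidden constants are absolute, so $k$ and $\delta$ may grow with $n$.
\end{abstract}

\section{Introduction}
How many minimum cuts can a graph have? The answer bounds the output size of every algorithm that lists them. For edge cuts, it has been known since 1976 that a connected graph on $n$ vertices has at most $\binom n2$ minimum cuts and that cycles attain this bound~\cite{DKL}. For vertex cuts, the answer depends exponentially on the connectivity. In this paper, we determine it up to a lower-order term for every value of the connectivity.

\subsection{Previous Work}
For $n\geq k+2$, let $f(n,k)$ be the largest number of minimum vertex cuts in a graph with $n$ vertices and vertex-connectivity $k$. It is known that $f(n,2)=n(n-3)/2$ and $f(n,3)=(n-1)(n-4)/2$, where cycles and wheels are extremal (see~\cite{KanThesis}). For general $k$, Kanevsky~\cite{KanThesis,KanSoda} proved the upper bound $O(2^kn^2/k)$ and constructed graphs having $\Omega(2^kn^2/k^2)$ minimum vertex cuts. To our knowledge, the factor $k$ between these bounds has remained since then. The minimum vertex cuts that leave at least three components are much rarer: Jord\'an~\cite{Jordan} showed that there are at most $n$ of them.

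The ways in which minimum vertex cuts can cross were described by Cohen, Di Battista, Kanevsky and Tamassia~\cite{CDKT} and by Pettie and Yin~\cite{PY}. Recently, Bourneuf, Carmesin, Kurkofka and Planken~\cite{BCKP} gave an approximate cactus-decomposition for vertex-connectivity. In contrast to the case of edge cuts, a single cactus cannot display all minimum vertex cuts in general.

For edge cuts, the effect of the minimum degree $\delta$ is also understood. Lo and Schmidt~\cite{LS} proved that connected simple graphs have $O((n/\delta)^2)$ minimum edge cuts that do not just cut off one vertex, and that rings of cliques attain this order.

\subsection{Our Results}
We first prove that every graph with vertex-connectivity $k\geq 1$ and minimum degree $\delta$ has $O(2^k(n/\delta)^2)$ minimum vertex cuts (Theorem~\ref{thm:degree}). This is best possible for all $\delta\geq k\geq2$. Since $\delta\geq k$ in every graph, it follows that Kanevsky's lower bound has the right order.

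We then determine the leading constant (Theorem~\ref{thm:main}). For all $k\geq 2$ and $n\geq k+2$,
\[
f(n,k)=\frac{2^{2\ell-3}}{\ell^2}\,n^2+O(2^kn/k),\qquad\text{where }\ell:=\lfloor k/2\rfloor .
\]
The relative error is $O(k/n)$, so this gives the asymptotic value of $f(n,k)$ whenever $k=o(n)$. We do not determine the linear term, and we make no attempt to optimize the hidden constants.

\subsection{Technical Overview}
The factor $2^k$ comes from edge cuts that are matchings, because each of the $k$ edges offers two endvertices to delete. We show that, up to a constant factor, there is no more local freedom than this. Only $O(2^k)$ minimum cuts between two given vertices agree with a given bipartition of the graph on all but $\delta/300$ vertices.

Next, we sample vertices at rate $\Theta(1/\delta)$ and record how the minimum cuts that avoid the sample split it. These splits are called \emph{traces}. Samples that avoid a vertex cut have been used, for example, by Chuzhoy and Khanna~\cite{CK}. We adapt Chazelle's proof of Haussler's packing lemma~\cite{Haussler} (see~\cite[Section~5.3]{Matousek}) to show that the number of minimum cuts is essentially $O(2^k)$ times the expected number of traces. The number of traces is at most quadratic in the size of the sample, which gives the first result.

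For the leading constant, we call a minimum cut \emph{wide} if another one crosses it with four large corners. Wide cuts are counted by charging them to pairs of vertices. The traces of all other cuts lie in a tree structure of linear size, so these cuts contribute only to the error term.

\section{Preliminaries}\label{sec:prelim}
Throughout, $G=(V,E)$ is a finite simple graph that is connected and not complete. It has $n$ vertices, vertex-connectivity $k$ and minimum degree $\delta$, so $1\leq k\leq\delta<n$. For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ that have a neighbor in $X$. We often use that
\begin{equation}\label{eq:conn}
|N(X)|\geq k\quad\text{whenever $X\neq\emptyset$ and $X\cup N(X)\neq V$.}
\end{equation}

A \emph{min-cut} is a set $T$ of $k$ vertices such that $G-T$ is disconnected. A \emph{separation} is an ordered partition $\sigma=(C,T,D)$ of $V$ such that $|T|=k$, the \emph{sides} $C$ and $D$ are non-empty, and no edge joins $C$ and $D$. We call $T$ the \emph{cut} of $\sigma$, and we write $\sigma'=(C',T',D')$, $\sigma_i=(C_i,T_i,D_i)$ and so on. A \emph{fragment} is a side of a separation. By~\eqref{eq:conn}, $N(C)=N(D)=T$. A set of separations is \emph{irredundant} if their cuts are pairwise distinct.

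The \emph{corners} of $\sigma$ and $\sigma'$ are $C\cap C'$, $C\cap D'$, $D\cap C'$ and $D\cap D'$. The two separations \emph{cross} if all four corners are non-empty. The next lemma is standard (compare~\cite[Theorem~1]{PY}).

\begin{lemma}\label{lem:corner}
Let $\sigma$ and $\sigma'$ be separations.
\begin{compactitem}
\item[(i)] If $C\cap C'\neq\emptyset$ and $D\cap D'\neq\emptyset$, then $C\cap C'$ is a fragment with neighborhood $(C\cap T')\cup(T\cap T')\cup(T\cap C')$, and $|C\cap T'|=|T\cap D'|$.
\item[(ii)] If $\sigma$ and $\sigma'$ cross, then $T\cap C'$, $T\cap D'$, $C\cap T'$ and $D\cap T'$ have the same size.
\item[(iii)] If $\sigma$ and $\sigma'$ cross and $T\neq T'$, then $G[C]$ is connected.
\end{compactitem}
\end{lemma}
\begin{proof}
The set in~(i) contains $N(C\cap C')$, and $(D\cap T')\cup(T\cap T')\cup(T\cap D')$ contains $N(D\cap D')$. The sizes of these two sets add up to $2k$, so both equal $k$ by~\eqref{eq:conn}. Together with $|T|=k$, this gives~(i). Applying~(i) to all four corners gives~(ii).

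For~(iii), let $K$ be a component of $G[C]$ that meets $C'$. Then $N(K\cap C')\subseteq(K\cap T')\cup(T\cap T')\cup(T\cap C')$, so $K\supseteq C\cap T'$ by~(i) and~\eqref{eq:conn}. The same holds if $K$ meets $D'$. As $T\neq T'$, the set $C\cap T'$ is non-empty by~(ii). Hence, $G[C]$ has only one component.
\end{proof}

The following lemma is a vertex version of a well-known inequality for three edge cuts, which is used for counting cuts in~\cite{HW}.

\begin{lemma}\label{lem:three}
Let $x_0,\dots,x_3$ be vertices and let $\sigma_1,\sigma_2,\sigma_3$ be separations. Suppose that, for every $i$, one side of $\sigma_i$ contains $x_0$ and $x_i$ and the other side contains the remaining two vertices. Then $T_1=T_2=T_3$.
\end{lemma}
\begin{proof}
Let $Q_j$ be the intersection of the three sides that contain $x_j$. Then $N(Q_j)\subseteq T_1\cup T_2\cup T_3$ and $|N(Q_j)|\geq k$. Every side contains exactly two of the sets $Q_j$, and every corner of two of the separations contains exactly one. Hence, a vertex that lies in exactly one, two or three of the cuts belongs to at most one, two or four of the sets $N(Q_j)$, respectively. Thus, $4k\leq\sum_j|N(Q_j)|\leq 3k+|T_1\cap T_2\cap T_3|$.
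\end{proof}

For every two non-adjacent vertices $s$ and $t$, we fix $k$ internally disjoint $s$-$t$-paths and call them the \emph{$s$-$t$-lanes}. If a separation $\sigma$ has $s\in C$ and $t\in D$, then $T$ consists of exactly one inner vertex of each lane. We call this vertex the \emph{position} of $\sigma$ on the lane. All earlier vertices of the lane lie in $C$ and all later ones in $D$.

\section{Min-Cuts and Minimum Degree}\label{sec:degree}
We first count the min-cuts that are similar to each other and then pass to all min-cuts by sampling. For the rest of the paper, let
\[
m:=\max\{8,\delta/300\}\qquad\text{and}\qquad p:=4/m .
\]
Then $p\leq 1/2$ and $pk\leq p\delta\leq 1200$.

\subsection{Min-Cuts Close to a Bipartition}
\begin{definition}
The \emph{error} of a separation $\sigma$ with respect to a set $\Lambda\subseteq V$ is $\err_\Lambda(\sigma):=|C\setminus\Lambda|+|D\cap\Lambda|$.
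\end{definition}

The vertices of $T$ do not contribute to the error, so as many as $2^k$ separations may have error zero. The first of the next two lemmas says that allowing error $m$ costs only a constant factor. The second deals with very small sides. Both are proved in Appendix~\ref{app:degree}.

\begin{lemma}\label{lem:local}
There is an absolute constant $\beta$ with the following property. Let $s,t\in V$ and $\Lambda\subseteq V$. Let $\cA$ be an irredundant set of separations, each of which satisfies $s\in C$, $t\in D$ and $\err_\Lambda(\sigma)\leq m$. Then $|\cA|\leq\beta2^k$.
\end{lemma}

\begin{lemma}\label{lem:small}
An irredundant set contains $O(2^kn/\delta)$ separations that have a side of size less than $\delta/300$.
\end{lemma}

\subsection{Counting by Traces}
\begin{definition}
Let $R\subseteq V$. A separation $\sigma$ is \emph{visible} in $R$ if $R$ meets both $C$ and $D$ and avoids $T$. In that case, $C\cap R$ is the \emph{trace} of $\sigma$ and of the fragment $C$. For a set $\cA$ of separations, $\tau_\cA(R)$ is the number of distinct traces of its visible members.
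\end{definition}

All expectations below refer to the random set $R$ that contains every vertex independently with probability $p$.

\begin{proposition}\label{prop:sample}
Every irredundant set $\cA$ of separations has size $O\big(2^k(\EE\tau_\cA+n/\delta)\big)$.
\end{proposition}
\begin{proof}
We consider only members of $\cA$. Let $\nu(R)$ be the number of members that are visible in $R$, and let $w_R(X)$ be the number of those with trace $X$. For $x\in R$, let
\[
W_x(R):=\sum_{X\subseteq R,\ x\in X}\min\{w_R(X),w_R(X-x)\},\qquad\text{and let}\qquad W(R):=\sum_{x\in R}W_x(R).
\]
We bound $\EE W$ from both sides.

Let $X$ be a trace and let $x_0\in R\setminus X$. If $X-x_1$, $X-x_2$ and $X-x_3$ were traces for distinct $x_1,x_2,x_3\in X$, then three members of $\cA$ would have the same cut by Lemma~\ref{lem:three}. Hence, $X-x$ is a trace for at most two $x\in X$, and so $W(R)\leq2\nu(R)$.

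For the lower bound, fix $R$ and a trace $X$. For $x\notin R$, let $c_X(x)$ and $d_X(x)$ be the numbers of members with trace $X$ that have $x\in C$ and $x\in D$, respectively. These members are visible in $R+x$, where they have the traces $X+x$ and $X$. Therefore,
\[
W_x(R+x)\geq\sum_X\min\{c_X(x),d_X(x)\}.
\]
Let $\Lambda:=X\cup\{x\notin R: c_X(x)\geq d_X(x)\}$. Then $\sum_{x\notin R}\min\{c_X(x),d_X(x)\}$ is the sum of $\err_\Lambda(\sigma)$ over the members $\sigma$ with trace $X$. By Lemma~\ref{lem:local}, applied with any $s\in X$ and $t\in R\setminus X$, this sum is at least $m(w_R(X)-\beta2^k)$. Summing over all traces gives
\[
\sum_{x\notin R}W_x(R+x)\geq m\big(\nu(R)-\beta2^k\tau_\cA(R)\big).
\]
For $x\notin R$, the outcome $R+x$ is $p/(1-p)\geq p$ times as likely as $R$. Thus,
\[
2\EE\nu\geq\EE W\geq p\,\EE\sum_{x\notin R}W_x(R+x)\geq4\big(\EE\nu-\beta2^k\EE\tau_\cA\big),
\]
which gives $\EE\nu\leq2\beta2^k\EE\tau_\cA$.

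If both sides of a separation have size at least $\delta/300$, then both have size at least $m/8$. Such a separation is visible with probability at least $(1-p)^k(1-e^{-pm/8})^2\geq4^{-1200}(1-e^{-1/2})^2$, as $1-p\geq4^{-p}$ for $p\leq1/2$. Hence, $\cA$ has $O(\EE\nu)$ members of this kind. Lemma~\ref{lem:small} bounds the number of the others.
\end{proof}

This leads to our first main result.

\begin{theorem}\label{thm:degree}
Every graph with $n$ vertices, vertex-connectivity $k\geq1$ and minimum degree $\delta$ has $O(2^k(n/\delta)^2)$ min-cuts.
\end{theorem}
\begin{proof}
Let $\cA$ contain one separation for each min-cut. We claim that $\tau_\cA(R)\leq|R|^2$ for every $R$. We may assume that $r:=|R|\geq2$. Fix $x_0\in R$. By Lemma~\ref{lem:three}, the traces that contain $x_0$ do not shatter any set $\{x_1,x_2,x_3\}\subseteq R-x_0$, that is, they do not induce all of its subsets. The same holds for the traces that avoid $x_0$. By the Sauer--Shelah lemma~\cite{Sauer,Shelah}, a family of subsets of an $(r-1)$-set that shatters no $3$-set has at most $1+(r-1)+\binom{r-1}2$ members. Hence, $\tau_\cA(R)\leq r^2-r+2\leq r^2$.

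Therefore, $\EE\tau_\cA\leq(pn)^2+pn=O((n/\delta)^2)$, and the theorem follows from Proposition~\ref{prop:sample}.
\end{proof}

\subsection{Tightness}\label{sec:tight}
We use a ring of cliques. Graphs of this type appear in~\cite{KanThesis} for vertex cuts and in~\cite{LS} for edge cuts.

\begin{proposition}\label{prop:ring}
Let $k\geq2$, $\ell=\lfloor k/2\rfloor$, $q\geq2\ell$ and $r:=\lfloor(n-1)/q\rfloor\geq3$. There is a graph with $n$ vertices, vertex-connectivity $k$ and minimum degree at least $q-1$ that has at least $4^\ell\binom r2-r$ min-cuts.
\end{proposition}
\begin{proof}
First let $k=2\ell$. Partition the $n$ vertices into $r$ cliques of size at least $q$ and order these cyclically. Join consecutive cliques by matchings of size $\ell$ such that the $r$ matchings are vertex-disjoint. A set of fewer than $k$ vertices contains none of the cliques and covers at most one of the matchings, so the graph is $k$-connected.

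Choose two of the matchings and one endvertex of each of their edges. This gives $4^\ell\binom r2$ distinct sets of size $k$. Each of them is a min-cut, unless it is one of the $r$ cliques.

For $k=2\ell+1$, apply the same construction to $n-1$ vertices and add a vertex that is adjacent to all others.
\end{proof}

With $q=\delta+1$, we obtain graphs of minimum degree at least $\delta$ that have $\Omega(2^k(n/\delta)^2)$ min-cuts, for all $\delta\geq k\geq2$ and $n\geq3\delta+4$.

\section{The Leading Constant}\label{sec:constant}
We now split the min-cuts into two classes, only one of which can have quadratic size. The proofs of Lemmas~\ref{lem:pair} and~\ref{lem:narrow} are given in Appendix~\ref{app:constant}.

\begin{definition}
Two separations \emph{cross widely} if their cuts are distinct and each of their four corners has at least $k$ vertices. A min-cut is \emph{wide} if it is the cut of a separation that crosses another one widely, and \emph{narrow} otherwise.
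\end{definition}

If $\sigma$ and $\sigma'$ cross widely, then $L:=|T\cap C'|=|T\cap D'|$ satisfies $1\leq L\leq\ell=\lfloor k/2\rfloor$ by Lemma~\ref{lem:corner}(ii).

\subsection{Wide Min-Cuts}
In the ring of cliques, two vertices of distant matchings lie in exactly $4^{\ell-1}$ of the constructed min-cuts. The next lemma shows that no graph does better.

\begin{lemma}\label{lem:pair}
Let $\sigma$ and $\sigma'$ cross widely, and let $u\in T\cap C'$, $v\in T\cap D'$ and $L:=|T\cap C'|$. Then at most $4^{L-1}$ wide min-cuts contain both $u$ and $v$.
\end{lemma}

\begin{theorem}\label{thm:wide}
For $k\geq2$, the number of wide min-cuts is at most $\frac{4^{\ell-1}}{\ell^2}\binom n2$.
\end{theorem}
\begin{proof}
For each wide min-cut $T$, fix widely crossing separations $(C,T,D)$ and $\sigma'$, and let $L(T):=|T\cap C'|$. Let $T$ send the charge $1/L(T)^2$ to each pair $\{u,v\}$ with $u\in T\cap C'$ and $v\in T\cap D'$. Then $T$ sends a total charge of~$1$.

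Consider a pair that receives charge, and let $L$ be the least value $L(T)$ among its senders. By Lemma~\ref{lem:pair}, there are at most $4^{L-1}$ senders, and each of them sends at most $1/L^2$. Since $4^{L-1}/L^2$ is non-decreasing on the positive integers, the pair receives at most $4^{\ell-1}/\ell^2$.
\end{proof}

\subsection{Narrow Min-Cuts}
The traces of all visible separations can be represented by a tree in which some nodes carry a cyclic order. Only these nodes can account for quadratically many traces of an irredundant set. However, a trace that is a long interval with a long complement comes from a wide min-cut, unless many sampled vertices lie in one small fragment. This gives the following lemma.

\begin{lemma}\label{lem:narrow}
Let $\cA$ be an irredundant set of separations whose cuts are narrow. Then $\EE\tau_\cA=O(n/\delta)$.
\end{lemma}

Proposition~\ref{prop:sample} and Lemma~\ref{lem:narrow} immediately imply a linear bound.

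\begin{theorem}\label{thm:narrow}
The number of narrow min-cuts is $O(2^kn/\delta)$.
\end{theorem}

\subsection{Tightness}
The ring of cliques matches the sum of the last two bounds, which gives our second main result.

\begin{theorem}\label{thm:main}
Let $k\geq2$, $\ell=\lfloor k/2\rfloor$ and $n\geq k+2$. Then $f(n,k)=2^{2\ell-3}n^2/\ell^2+O(2^kn/k)$.
\end{theorem}
\begin{proof}
The upper bound follows from Theorems~\ref{thm:wide} and~\ref{thm:narrow}, as $\delta\geq k$. For the lower bound, we may assume that $n>6\ell$, since otherwise the error term absorbs the main term. Proposition~\ref{prop:ring} with $q=2\ell$ has $r-1\geq n/(2\ell)-3>0$. Hence,
\[
f(n,k)\geq\frac{4^\ell}2\Big(\frac n{2\ell}-3\Big)^2-\frac n{2\ell}=\frac{2^{2\ell-3}}{\ell^2}n^2-O(2^kn/k).\qedhere
\]
\end{proof}

Theorem~\ref{thm:narrow} is tight as well. Arrange $r\geq2$ cliques of size $2\delta+1$ in a row and join consecutive ones by vertex-disjoint matchings of size $k\leq\delta$. The min-cuts of this graph are the $2^k(r-1)$ sets of size $k$ that cover one of the matchings. No two of its separations cross, so all these min-cuts are narrow.

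\appendix

\section{Proofs for Section~\ref{sec:degree}}\label{app:degree}
Both proofs describe a min-cut by its positions on the lanes.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We may assume that $\cA\neq\emptyset$, so $s$ and $t$ are non-adjacent. Let $x$ be an inner vertex of an $s$-$t$-lane. Its \emph{cost} $c(x)$ is the number of inner vertices of this lane that either precede $x$ and lie outside $\Lambda$, or follow $x$ and lie in $\Lambda$. Every $\sigma\in\cA$ satisfies $\sum_{x\in T}c(x)\leq\err_\Lambda(\sigma)\leq m$.

Every vertex that lies strictly between two inner vertices $x$ and $y$ of a lane is counted in $c(x)$ or in $c(y)$. Hence, for every $w\geq0$, a lane has at most $2w+2$ vertices of cost at most $w$. Summing over the inner vertices of one lane, we obtain
\begin{equation}\label{eq:lane}
\sum_x10^{-c(x)}\leq2\sum_{i\geq0}10^{-i}=\frac{20}9 .
\end{equation}
We also obtain $|\cA|\leq(2m+2)^k$, which is bounded by a constant if $\delta\leq2400$. So assume that $\delta>2400$, and thus $m=\delta/300$.

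Let $Z$ be the set of vertices that lie on a lane strictly between two vertices of cost at most $m$. Then $|Z|\leq2mk$. Let $\Lambda'$ be the set of vertices that have at least half of their neighbors in $\Lambda$. Call a vertex \emph{misplaced} in $\sigma$ if it lies in $C\setminus\Lambda'$ or in $D\cap\Lambda'$.

A vertex that lies strictly between the positions of two members of $\cA$ on a lane belongs to $Z$ and is misplaced in one of them. Hence, the members without a misplaced vertex in $Z$ use at most two positions on each lane, and there are at most $2^k$ of them.

Now let $z\in Z$ be such that the set $\cA_z$ of members in which $z$ is misplaced is non-empty. We assume that $z\in\Lambda'$; the other case is symmetric. The set $N(z)\cap\Lambda$ has at least $\delta/2$ vertices. For every $\sigma\in\cA_z$, we have $z\in D$, so this set lies in $D\cup T$, and at most $m$ of its vertices lie in $D$. Thus $\delta/2-m\leq k$, which implies $\delta\leq3k$ and $m\leq k/100$.

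Fix $Y\subseteq N(z)\cap\Lambda$ with $|Y|=\lceil k/2\rceil$. For $\sigma\in\cA_z$, the set $J:=Y\setminus T$ has size at most $m$, and the vertices of $Y\setminus J$ are the positions of $\sigma$ on at least $k/2-m$ lanes. Hence, $T$ is determined by $J$ and by its positions on the at most $k/2+m$ other lanes. The sum of $|J|$ and the costs of these positions is at most $2m$. By~\eqref{eq:lane},
\[
|\cA_z|\leq10^{2m}\sum_{J\subseteq Y}10^{-|J|}\Big(\frac{20}9\Big)^{k/2+m}
\leq\left(\frac{11}{10}\Big(\frac{20}9\Big)^{1/2}\Big(\frac{2000}9\Big)^{1/100}\right)^{k}\leq1.8^k .
\]
If such a vertex $z$ exists, then $|Z|\leq2mk\leq k^2$. In every case, $|\cA|\leq2^k+k^2\cdot1.8^k=O(2^k)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Every fragment has at least $\delta+1-k$ vertices. If there is a separation as in the lemma, then $\delta\leq3k$, and its small side has fewer than $k/100$ vertices. Orient each such separation so that $|C|\leq|D|$.

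Fix $s$ and $t$, and consider the separations of this kind with $s\in C$ and $t\in D$. The cut of each is determined by the numbers $a_1,\dots,a_k$ of inner vertices that precede its positions on the $s$-$t$-lanes, and $\sum_ia_i\leq k/100$. The number of such sequences is at most $10^{k/100}(\sum_{a\geq0}10^{-a})^k\leq1.2^k$.

Each separation is counted for at least $|D|\geq(n-k)/2\geq n/(2k+2)$ of the at most $n^2$ pairs $(s,t)$. The total number is therefore at most $(2k+2)\,n\cdot1.2^k=O(2^kn/k)=O(2^kn/\delta)$.
\end{proof}

\section{Proofs for Section~\ref{sec:constant}}\label{app:constant}
We begin with the lemma on wide min-cuts.

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Write
\[
A:=T\cap C',\quad B:=T\cap D',\quad A':=C\cap T',\quad B':=D\cap T',\quad H:=T\cap T'.
\]
By Lemma~\ref{lem:corner}, the first four sets have size $L$ and $|H|=k-2L$. Moreover, the corners are fragments with
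\begin{align*}
N(C\cap C')&=A\cup A'\cup H, & N(C\cap D')&=B\cup A'\cup H,\\
N(D\cap C')&=A\cup B'\cup H, & N(D\cap D')&=B\cup B'\cup H.
\end{align*}
Every wide min-cut is the cut of a separation whose sides both have more than $k$ vertices. Let $\sigma^*$ be such a separation with $u,v\in T^*$.

\medskip\noindent\emph{Step 1: $\sigma^*$ crosses $\sigma'$.}
Suppose not. By symmetry, we may assume that $C^*\cap D'=\emptyset$. As $|C^*|>k$ and $|D'|>k$, the corners $C^*\cap C'$ and $D^*\cap D'$ are non-empty. By Lemma~\ref{lem:corner}(i), the sets $P:=C^*\cap T'$ and $P':=T^*\cap D'$ have the same size. All neighbors of $P$ in $D'$ lie in $P'$, and $|P'|<k$ because $u\in T^*\setminus P'$.

Let $Q$ be $C\cap D'$ or $D\cap D'$. Then $Q\setminus P'$ is non-empty, and its neighborhood lies in $(N(Q)\setminus P)\cup(Q\cap P')$. By~\eqref{eq:conn}, $|Q\cap P'|\geq|N(Q)\cap P|$. The two sets $N(Q)$ cover $P$, and the vertex $v\in P'$ lies in neither set $Q$. Hence $|P'|\geq|P|+1$, a contradiction.

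\medskip\noindent\emph{Step 2: After possibly exchanging $C^*$ and $D^*$, we have $A'\subseteq C^*$, $B'\subseteq D^*$ and $H\subseteq T^*$.}
We first show that every fragment $F\subseteq C'$ that meets both $C$ and $D$ contains $u$. The side opposite to $F$ contains $D'$, so the separation with side $F$ crosses $\sigma$. By Lemma~\ref{lem:corner}(ii), $|T\cap F|\geq|T\cap D'|=L$. Thus $T\cap F=A$, which contains $u$.

By Step~1, $C^*\cap C'$ and $D^*\cap C'$ are fragments. They avoid $u$, so neither of them meets both $C$ and $D$. The sets $X:=(C\cap C')\setminus T^*$ and $Y:=(D\cap C')\setminus T^*$ are non-empty, as $|T^*\cap C'|<k$. We may therefore assume that $X\subseteq C^*$ and $Y\subseteq D^*$. Then $N(X)\subseteq(T^*\cap C\cap C')\cup(N(C\cap C')\setminus D^*)$, and similarly for $Y$. By~\eqref{eq:conn},
\[
|T^*\cap C\cap C'|\geq|(A\cup A'\cup H)\cap D^*|\quad\text{and}\quad|T^*\cap D\cap C'|\geq|(A\cup B'\cup H)\cap C^*|.
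\]
Let $L^*:=|T^*\cap C'|$. Summing these inequalities and adding $|T^*\cap A|$ to both sides gives
\[
L^*-L\geq|A'\cap D^*|+|B'\cap C^*|+|H\setminus T^*|.
\]
On the other hand, $|T'\setminus T^*|=2L^*$ by Step~1 and Lemma~\ref{lem:corner}(ii), which means that
\[
2(L^*-L)=|H\setminus T^*|-|(A'\cup B')\cap T^*|.
\]
These two relations force the sets $A'\cap D^*$, $B'\cap C^*$, $H\setminus T^*$ and $(A'\cup B')\cap T^*$ to be empty, as desired.

\medskip\noindent\emph{Step 3: Counting.}
Choose $s\in C\cap D'$ and $t\in D\cap D'$. Both $B\cup A'\cup H$ and $B\cup B'\cup H$ separate $s$ from $t$. Hence, each of the $L$ $s$-$t$-lanes that avoid $B\cup H$ contains a path from $A'$ to $B'$ whose inner vertices lie in $C'$. By symmetry, there are also $L$ disjoint paths from $A'$ to $B'$ whose inner vertices lie in $D'$. These $2L$ paths are internally disjoint and do not depend on $\sigma^*$. By Step~2, $T^*$ consists of $H$ and exactly one inner vertex of each path. The earlier vertices of the path lie in $C^*$ and the later ones in $D^*$. On two of the paths, the chosen vertices are $u$ and $v$.

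Let $\sigma_1$ and $\sigma_2$ be two choices for $\sigma^*$, both oriented as in Step~2. Suppose that some vertex lies strictly between their vertices on one of the paths. By symmetry, we may assume that $Z:=C'\cap C_1\cap D_2$ is non-empty. Since $A'\subseteq C_2$ and $B'\subseteq D_1$, we have $N(Z)\subseteq H\cup((T_1\cup T_2)\cap C')$. The sets $T_1\cap C'$ and $T_2\cap C'$ have size $L$ and share $u$. Thus $|N(Z)|\leq k-1$, which contradicts~\eqref{eq:conn}.

Hence, each of the other $2L-2$ paths offers at most two choices, and there are at most $4^{L-1}$ possible cuts $T^*$.
\end{proof}

For narrow min-cuts, we need to know that the small fragments around a vertex cover few vertices in total. For $x\in V$, let $U_x$ be the union of all fragments $F\ni x$ such that $|F|<k$ and $G[F]$ is connected.

\begin{lemma}\label{lem:union}
Every vertex $x$ satisfies $|U_x|\leq8k$.
\end{lemma}
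\begin{proof}
For each $y\in U_x$, choose such a fragment $F_y$ that contains $x$ and $y$. Define an auxiliary graph on $U_x$ by joining each $y$ to all other vertices of $U_x$ in $F_y\cup N(F_y)$. This graph has an orientation with all out-degrees less than $2k$. Hence, each of its non-empty subgraphs has a vertex of degree less than $4k$, and so it is $4k$-colorable.

If $|U_x|>8k$, there is thus an independent set $\{y_1,y_2,y_3\}$. By Lemma~\ref{lem:three}, applied to $x,y_1,y_2,y_3$, the three fragments $F_{y_i}$ have the same neighborhood $T$. Each of them is then the component of $G-T$ that contains $x$, which contradicts $y_2\notin F_{y_1}$.
\end{proof}

Two subsets $X$ and $Y$ of a set $R$ \emph{cross} if $X\cap Y$, $X\setminus Y$, $Y\setminus X$ and $R\setminus(X\cup Y)$ are non-empty. Consider a tree with leaf set $R$ and an inner node $a$ of degree $d$. Deleting $a$ partitions $R$ into $d$ sets, the \emph{branches} at $a$. A \emph{bundle} at $a$ is a union of at least $2$ and at most $d-2$ branches at $a$. No set is a bundle at two different nodes. We use the following theorem of Cunningham and Edmonds~\cite{CE}; see also~\cite{BHR}.

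\begin{theorem}[\cite{CE}]\label{thm:CE}
Let $R$ be a finite set with $|R|\geq3$, and let $\cF$ be a family of non-empty proper subsets of $R$. Suppose that $\cF$ contains all singletons, is closed under complements, and contains $X\cap Y$ whenever $X,Y\in\cF$ cross. Then there is a tree with leaf set $R$ and without nodes of degree two such that every member of $\cF$ is a branch, the complement of a branch, or a bundle. Moreover, every inner node $a$ is of one of the following types:
\begin{compactitem}
\item[(i)] \emph{prime}: no bundle at $a$ is in $\cF$;
\item[(ii)] \emph{complete}: every bundle at $a$ is in $\cF$;
\item[(iii)] \emph{circular}: the branches at $a$ have a cyclic order such that a bundle at $a$ is in $\cF$ if and only if it is an \emph{interval}, that is, a union of consecutive branches.
\end{compactitem}
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:narrow}]
Fix $R\subseteq V$. Call a set \emph{light} if it is the trace of a fragment $F$ such that $|F|<k$ and $G[F]$ is connected. Let $\lambda(R)$ be the number of light sets. We claim that
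\begin{equation}\label{eq:traces}
\tau_\cA(R)=O(|R|+\lambda(R)).
\end{equation}
This implies the lemma. Indeed, a light set that contains $x$ is a subset of $R\cap U_x$, so $\lambda(R)\leq\sum_{x\in R}2^{|(R\cap U_x)\setminus\{x\}|}$. By Lemma~\ref{lem:union} and $pk\leq1200$, we get $\EE\lambda\leq pn(1+p)^{8k}=O(n/\delta)$. Also, $\EE|R|=pn=O(n/\delta)$.

To prove~\eqref{eq:traces}, we may assume that $|R|\geq3$. Let $\cF$ consist of the traces of \emph{all} separations of $G$ that are visible in $R$, together with the singletons and their complements. By Lemma~\ref{lem:corner}(i), $\cF$ satisfies the assumptions of Theorem~\ref{thm:CE}. The resulting tree has fewer than $2|R|$ edges, so $O(|R|)$ traces are branches or complements of branches. It remains to count the traces of members of $\cA$ that are bundles. Every bundle in $\cF$ is a trace, as it is neither a singleton nor the complement of one.

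\medskip\noindent\emph{Complete nodes.}
Let $X$ and $Y$ be crossing bundles at a complete node. Their symmetric difference is a bundle as well. Choose one vertex from each of the four sets into which $X$ and $Y$ divide $R$. Lemma~\ref{lem:three} then shows that any two separations with traces $X$ and $Y$ have the same cut.

If two bundles at this node do not cross, we can make them disjoint by taking complements where necessary. One branch from each then forms a bundle that crosses both. Hence, all separations whose traces are bundles at this node have the same cut, and at most one of them is in $\cA$. The complete nodes thus contribute $O(|R|)$ traces.

\medskip\noindent\emph{Circular nodes.}
Consider a circular node of degree $d$, and two separations whose traces are crossing intervals at this node. Their cuts are distinct. Otherwise, the union of two opposite corners would be a fragment whose trace is a bundle but not an interval. Every interval that is a bundle is crossed by its shift by one branch. By Lemma~\ref{lem:corner}(iii), every fragment with such a trace therefore induces a connected graph.

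At most $6d$ intervals consist of at most $3$ or at least $d-3$ branches, which gives $O(|R|)$ traces over all circular nodes. Let $X$ be any other interval that is the trace of some $\sigma\in\cA$. Split $X$ into two intervals $X_1,X_2$ whose numbers of branches differ by at most one. Split $R\setminus X$ into $X_3,X_4$ in the same way, such that $X_1,X_2,X_3,X_4$ occur in this cyclic order. All four sets are bundles.

Let $\sigma'$ be a separation with trace $X_2\cup X_3$. Then $T\neq T'$, and the corners of $\sigma$ and $\sigma'$ are fragments with traces $X_1,\dots,X_4$, each of which induces a connected graph. Since $T$ is narrow, one of the corners has fewer than $k$ vertices. Hence, some $X_i$ is light.

The set $X_i$ determines the node, and it determines $X$ up to $12$ choices: two for the side on which the other half lies, three for the number of branches of that half, and two for taking the complement. Thus, there are at most $12\lambda(R)$ such traces over all circular nodes. This proves~\eqref{eq:traces}.
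\end{proof}

\end{document}
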